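\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Serv}{\operatorname{Serv}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Approximating Fault-Tolerant $k$-Supplier with Outliers\\ within a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Fault-Tolerant $k$-Supplier with Outliers. Every client $v$ in a metric space requires $\ell_v$ nearby facilities. We must open at most $k$ facilities and meet the requirements of at least $m$ clients within the smallest possible radius. The best previously known approximation factor, due to Chakrabarty, Cote and Sarkar (STACS 2024), is $\min\{4t-1,2^t+1\}$, where $t$ is the number of distinct requirements. Whether a constant factor is possible was left open.

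We give a deterministic polynomial-time $7$-approximation for arbitrary requirements. It violates neither the number of facilities nor the number of outliers, and it allows weighted clients. The same factor holds when each client must instead be served with a prescribed probability. Our relaxation has constraints resembling the volume constraints that Chlamt\'a\v{c}, Makarychev and Vakilian introduced for fair clustering with cascaded norms.
\end{abstract}

\section{Introduction}

In the $k$-Supplier problem, we open $k$ facilities so that the farthest client is as close as possible to an open facility. The problem has a $3$-approximation, and no smaller factor is possible unless $\mathrm{P}=\mathrm{NP}$~\citep{HS86}. Two classical extensions make the model more robust. In the \emph{fault-tolerant} version, a client needs several nearby facilities, so that it is still served after some of them fail~\citep{Krumke95,CGR98,KPS00}. In the version with \emph{outliers}, a given number of clients may be left out, so that a few remote clients do not dictate the radius~\citep{CKMN01}. Each extension on its own still has a $3$-approximation. Outliers have also been combined with matroid and knapsack constraints~\citep{CN19}, with several classes of clients~\citep{JSS22,AAKZ22}, and with client-dependent radii~\citep{CS24}.

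This paper is about the combination of fault tolerance and outliers.

\begin{definition}[\bf Fault-Tolerant $k$-Supplier with Outliers]\label{def:problem}
An instance consists of a set $C$ of $n$ clients, a set $F$ of facilities, a metric $d$ on $C\cup F$ (distinct points may be at distance $0$), and integers $1\le k\le |F|$ and $m\geq1$. Each client $v$ has an integer \emph{requirement} $\ell_v\ge1$ and an integer \emph{weight} $w_v\ge0$. A set $S\subseteq F$ \emph{serves} the following clients \emph{within radius $r$}:
\[
\Serv_r(S)=\bigl\{v\in C:\ |\{f\in S: d(v,f)\le r\}|\ge \ell_v\bigr\}.
\]
The goal is to minimize $r$ subject to the existence of a set $S$ with $|S|\le k$ and $w(\Serv_r(S))\ge m$.
\end{definition}

\begin{remark}
For a vector $x$ indexed by clients and $U\subseteq C$, we write $x(U)=\sum_{v\in U}x_v$. The standard form of the problem has $w_v=1$ for all $v$; we allow weights written in binary. We assume that the instance has a solution of finite radius.
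\end{remark}

The problem was introduced by \citet{IV19}, who gave a constant-factor approximation when all requirements are equal. \citet{CCS24} improved the factor in that case to $3$. For instances with $t$ distinct requirements, they obtained a $\min\{4t-1,2^t+1\}$-approximation using the round-or-cut framework. Since $t$ can be as large as $k$, this factor is linear in $k$ in the worst case, and they left open whether a constant-factor approximation exists. To the best of our knowledge, their bound has not been improved.

\subsection{Our Results and Techniques.}

We answer this question in the affirmative. Let
\[
\OPT_r=\max\{w(\Serv_r(S)): S\subseteq F,\ |S|\le k\}.
\]

\begin{theorem}[Main result]\label{thm:main}
There is a deterministic polynomial-time algorithm that, given an instance and a radius $r\ge0$, finds $S\subseteq F$ with
\[
|S|\le k\qquad\text{and}\qquad w(\Serv_{7r}(S))\ge\OPT_r .
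\]
Consequently, Fault-Tolerant $k$-Supplier with Outliers has a polynomial-time $7$-approximation.
\end{theorem}

The exponent of the running time is an absolute constant. The factor $7$ improves on that of \citet{CCS24} for every $t\geq3$; for $t=1$ and $t=2$, their factors $3$ and $5$ remain better. We do not close the gap between $7$ and the lower bound of $3$ inherited from $k$-Supplier.

A solution with outliers may always exclude the same clients. The lottery model of \citet{HPST19} addresses this by promising each client a probability of being served. Because Theorem~\ref{thm:main} allows arbitrary weights, it extends to this setting.

\begin{theorem}[Lottery version]\label{thm:lottery}
Let $\pi\in[0,1]^C$ be a rational vector. Let $r^*$ be the least radius for which some distribution over sets $S$ of at most $k$ facilities satisfies $\Pr[v\in\Serv_{r^*}(S)]\ge\pi_v$ for all $v\in C$, and assume that $r^*$ exists. There is a polynomial-time algorithm that outputs such a distribution for radius $7r^*$.
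\end{theorem}

\paragraph{Overview of our algorithm.}
We first pass to a covering problem. A client $j$ can act as a \emph{hub}: at a cost of $\ell_j$ facilities, it covers the nearby clients whose requirements do not exceed its own. A primal-dual algorithm almost solves this problem, but it may exceed the budget by one hub. The excess is a real obstacle, since the problem contains Knapsack and a single hub may use most of the budget.

We therefore guess a constant number of hubs of an optimal solution. Serving their clients within a larger radius lets us save some facilities and serve some additional clients. The other hubs that an optimal solution may use then fall into two kinds. \emph{Free} hubs are those for which our savings can absorb an error of one hub. The remaining hubs form isolated \emph{groups}, and an optimal solution uses at most one hub from each group. Dynamic programming is the natural tool for the groups, and the primal-dual method is the natural tool for the free hubs. However, the two kinds cover overlapping sets of clients, so the dynamic program must know how its choices affect the cost of the free part.

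Our solution resembles an idea of \citet{CMV22}. They give every set of points a \emph{volume}, which bounds from below what the set pays if it contains no center. Their relaxation bounds the total volume of the center-free cells in \emph{every} family of disjoint cells. This is an exponential number of constraints, but only those for the family produced by the rounding have to be enforced. In our relaxation, we keep variables only for the hubs in the groups, and we represent the free hubs by constraints on the volume of the clients that the chosen hubs miss. The rounding produces disjoint cells whose volumes pay for the free hubs that it opens.

Two things differ in our setting. Volumes are not determined by distances; they are dual solutions, and different choices in the groups call for different volume functions. Also, our variables must stay integral, so we cannot generate the constraints with the Ellipsoid Method. Instead, we construct in advance a polynomial list of volume functions that contains a suitable one for every choice in the groups. Once we guess that function, what remains is a knapsack problem.

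Several other ingredients have precedents. Guessing the clusters that gain the most from a larger radius, and then separating a dense part from a sparse part, is the approach of \citet{JSS22} to Colorful $k$-Center. Raising duals and pruning tight sets goes back to \citet{JV01}, \citet{CKMN01} and \citet{CP04}. Moving between solutions in small steps as a Lagrange multiplier changes appears in \citet{AS16}, \citet{ANSW20} and \citet{BERW24}. For Non-Uniform $k$-Center, \citet{IV22} use the related fact that a greedy clustering remains good after the clusters hit by larger balls are removed.

\subsection{Paper Organization.}
Section~\ref{sec:relaxation} introduces hubs and our relaxation. Section~\ref{sec:reduction} states the reduction that creates the free hubs and the groups; we prove it in Appendix~\ref{apx:reduction}. Section~\ref{sec:rounding} describes the rounding. Theorems~\ref{thm:main} and~\ref{thm:lottery} are proved in Sections~\ref{sec:main} and~\ref{sec:lottery}, respectively.

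\section{A Relaxation with Volume Constraints}\label{sec:relaxation}

Fix a radius $r$. We delete every client $v$ that has $\ell_v>k$ or has fewer than $\ell_v$ facilities within distance $r$. This does not change $\OPT_r$. If no client remains, we return the empty set. For each remaining client $j$, fix a set $F_j$ of $\ell_j$ facilities within distance $r$ of $j$. Let
\[
z=w(C)-\OPT_r .
\]
Our task is to leave weight at most $z$ unserved within radius $7r$. The value $z$ is used only in the analysis.

\subsection{Hubs.}

\begin{definition}
For $j\in C$, let
\[
N(j)=\{v\in C: d(v,j)\le2r\text{ and }\ell_v\le\ell_j\},
\]
and let $N(A)=\bigcup_{j\in A}N(j)$ for $A\subseteq C$. We call $j$ a \emph{hub} when we use it to cover $N(j)$. Hubs $j$ and $j'$ \emph{touch} if $N(j)\cap N(j')\neq\emptyset$.
\end{definition}

Since $j\in N(j)$, every hub touches itself.

\begin{claim}\label{clm:hubs}
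The following statements hold.
\begin{enumerate}
\item There is a set of hubs $O$ with $\ell(O)\le k$ and $w(C\setminus N(O))\le z$.
\item Suppose that $j$ touches $o$ and $v\in N(j)$. Then every facility of $F_o$ is within distance $7r$ of $v$. In particular, if $\ell_v\le\ell_o$, then $F_o$ serves $v$ within radius $7r$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $S^*$ attain $\OPT_r$. Scan $\Serv_r(S^*)$ in non-increasing order of requirement, and add a client to $O$ if it is at distance more than $2r$ from all clients already in $O$. Then $\Serv_r(S^*)\subseteq N(O)$. The balls of radius $r$ around the clients of $O$ are disjoint, and the ball around $o$ contains at least $\ell_o$ facilities of $S^*$. Hence $\ell(O)\le k$.

For item 2, take $u\in N(j)\cap N(o)$ and $f\in F_o$. Then
\[
d(v,f)\le d(v,j)+d(j,u)+d(u,o)+d(o,f)\le 2r+2r+2r+r=7r.\qedhere
\]
\end{proof}

\subsection{Volume Constraints.}

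To see why some decisions must remain integral, consider two distant sites. Each contains $b\ge2$ facilities and $b$ unit-weight clients of requirement $b$. Let $k=m=2b-1$. A fractional solution can open one hub fully and a hub at the other site to the extent $1-1/b$, which covers $m$ clients at radius $0$. An integral solution serves only $b$ clients unless its radius reaches from one site to the other.

We will thus keep some hubs integral and relax the others. Suppose that we are given client weights $w'$, budgets $k'$ and $z'$, and pairwise disjoint sets of hubs $\Phi,G_1,\dots,G_g$. The hubs of $\Phi$ are \emph{free}, and the sets $G_1,\dots,G_g$ are the \emph{groups}. A \emph{selection} is a set $X\subseteq G_1\cup\dots\cup G_g$ with at most one hub from each group. We are interested in selections $X$ that can be completed by a set $Y\subseteq\Phi$ so that
\begin{equation}\label{eq:target}
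\ell(X)+\ell(Y)\le k'\qquad\text{and}\qquad w'(C\setminus N(X\cup Y))\le z'.
\end{equation}

\begin{definition}\label{def:volume}
A \emph{volume function of price $\mu\ge0$} is a vector $y\in\mathbb R^C$ such that $0\le y_v\le w'_v$ for all $v\in C$, and $y(N(j))\le\mu\ell_j$ for all $j\in\Phi$. We call $y(U)$ the \emph{volume} of $U\subseteq C$.
\end{definition}

Think of each facility as costing $\mu$ and of each uncovered client as costing its weight. The next claim says that the clients missed by $X$ must pay at least their volume.

\begin{claim}\label{clm:volume}
For every selection $X$, every $Y\subseteq\Phi$, and every volume function $y$ of price $\mu$,
\[
y(C\setminus N(X))\le\mu\,\ell(Y)+w'(C\setminus N(X\cup Y)).
\]
\end{claim}
\begin{proof}
A client outside $N(X)$ lies either in $N(j)$ for some $j\in Y$ or in $C\setminus N(X\cup Y)$. Each set $N(j)$ with $j\in Y$ has volume at most $\mu\ell_j$, and the volume of the last set is at most its weight.
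\end{proof}

Our relaxation asks for a selection $X$ such that
\begin{align}
\ell(X)&\le k',\label{R:budget}\\
y(C\setminus N(X))&\le\mu\bigl(k'-\ell(X)\bigr)+z'
&&\text{for all $\mu\ge0$ and all volume functions $y$ of price $\mu$.}\label{R:volume}
\end{align}
By Claim~\ref{clm:volume}, if $X$ and $Y$ satisfy~\eqref{eq:target}, then $X$ is feasible for the relaxation.

\begin{remark}
Volume is additive. Thus Constraint~\eqref{R:volume} bounds the total volume of every family of disjoint cells that avoid $N(X)$, in analogy with the constraints of \citet{CMV22}. We never solve the full relaxation. For each feasible $X$, the analysis uses only two constraints from the family~\eqref{R:volume}.
\end{remark}

\section{Reduction to Free Hubs and Isolated Groups}\label{sec:reduction}

The reduction opens an initial set $S_0$ of facilities. It also sets aside a reserve of $\sigma$ facilities and $2\tau$ units of outlier weight, which will pay for one free hub.

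\begin{theorem}\label{thm:reduction}
There is a polynomial-time algorithm that outputs $O(n^6)$ \emph{reduced instances}. Each consists of a set $S_0\subseteq F$, weights $w'$, integers $\sigma,\tau\ge0$, and pairwise disjoint sets of hubs $\Phi,G_1,\dots,G_g$. Its budgets are
\[
k'=k-|S_0|-\sigma\qquad\text{and}\qquad z'=z-2\tau .
\]
Every reduced instance has properties 1--4, and at least one of them also has property 5.
\begin{enumerate}
\item For every client $v$, either $w'_v=w_v$, or $w'_v=0$ and $v\in\Serv_{7r}(S_0)$.
\item Hubs from different groups do not touch.
\item If $j\in\Phi$ touches a hub $o$ that belongs to a group, then $\ell_j<\ell_o$.
\item Every $j\in\Phi$ satisfies $w'(\{v\in N(j):\ell_v>\sigma\})\le2\tau$.
\item Some selection $X$ and some $Y\subseteq\Phi$ satisfy~\eqref{eq:target}.
\end{enumerate}
\end{theorem}

Property 2 makes the effects of the selected hubs additive. Property 3 lets a selected hub take over the clients of any free hub that it touches. Property 4 says that $\sigma$ facilities suffice to serve all clients of a free hub except for weight $2\tau$. The proof of the theorem is in Appendix~\ref{apx:reduction}.

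\section{A Rounding Procedure}\label{sec:rounding}

Fix a reduced instance, and let $\delta=1/(4k)$. We begin by constructing the list of volume functions. Each comes with a set of free hubs whose cost it nearly pays for. The list does not depend on the selection.

\begin{lemma}\label{lem:states}
We can compute in polynomial time a sequence of \emph{states} $(\mu_s,y_s,A_s)$, $s=0,\dots,L$, where $\mu_s>0$, $y_s$ is a volume function of price $\mu_s$, and $A_s\subseteq\Phi$. Writing $Z_s=C\setminus N(A_s)$, we have:
\begin{enumerate}
\item $\mu_s\ell_j\le(1+\delta)\,y_s(N(j))$ for every $j\in A_s$.
\item The vectors $y_s$ and $w'$ agree on $Z_s$.
\item $|A_{s-1}\setminus A_s|\le1$ for every $s\ge1$.
\item $w'(Z_0\cap N(\Phi))=0$ and $A_L=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda_i=(1+\delta)^i/(2k)$, and let $I\ge0$ be the first index with $\lambda_I>w'(C)$. We start with $y=0$ and run phases $i=0,\dots,I$, never decreasing $y$. In phase $i$, call a free hub $j$ \emph{tight} if $y(N(j))=\lambda_i\ell_j$. Go through the clients one at a time, and raise $y_v$ until either $y_v=w'_v$ or $v\in N(j)$ for some tight hub $j$. Let $y^{(i)}$ be the resulting vector and $T_i$ the resulting set of tight hubs. Then $y^{(i)}$ is a volume function of price $\lambda_i$, and it agrees with $w'$ outside $N(T_i)$.

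The first state is $(\lambda_0,y^{(0)},T_0)$. For each $i=1,\dots,I$, append the state $(\lambda_i,y^{(i)},T_{i-1}\cup T_i)$. Then delete the hubs of $T_{i-1}\setminus T_i$ one at a time, appending a state with the same price and volume function after each deletion. Phase $i$ ends with the set $T_i$, so item 3 holds. Every set of phase $i$ contains $T_i$, so item 2 holds. Item 1 is immediate for $j\in T_i$. For $j\in T_{i-1}$, it follows from
\[
y^{(i)}(N(j))\ge y^{(i-1)}(N(j))=\lambda_{i-1}\ell_j=\frac{\lambda_i\ell_j}{1+\delta}.
\]

For item 4, consider $v\in N(j)$ with $j\in\Phi$. We have $y^{(0)}_v\le\lambda_0\ell_j\le1/2$. If also $v\in Z_0$, then the integer $w'_v$ equals $y^{(0)}_v$, and so it is $0$. In the last phase, no hub is tight because $\lambda_I>w'(C)$.

Finally, $I=O(k\log(k\,w'(C)+2))$, and each phase adds at most $n+1$ states. All prices and volumes are integer multiples of $1/(2k(4k)^I)$, so they have polynomial bit length.
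\end{proof}

We attach a \emph{patch} to each state $s$. If $s\ge1$ and $A_{s-1}\setminus A_s=\{j\}$, let $P_s=\{v\in N(j):\ell_v\le\sigma\}$, and let $Q_s$ consist of $\min\{\sigma,\ell_j\}$ facilities of $F_j$. Otherwise, let $P_s$ and $Q_s$ be empty. In both cases $|Q_s|\le\sigma$, and $Q_s$ serves $P_s$ within radius $3r$.

Given a state $s$ and a selection $X$, we round as follows.
\begin{itemize}
\item Discard the hubs of $A_s$ that touch a hub of $X$.
\item Scan the other hubs of $A_s$ in non-increasing order of requirement. Add a hub to $H$, which is initially empty, if it touches no hub already in $H$.
\item Output $S=S_0\cup Q_s\cup\bigcup_{j\in X\cup H}F_j$.
\end{itemize}
The quality of the output is controlled by two quantities:
\begin{align}
\cost_s(X)&=\ell(X)+\frac{1+\delta}{\mu_s}\;y_s\bigl(N(A_s)\setminus N(X)\bigr),\label{eq:cost}\\
\loss_s(X)&=w'\bigl(Z_s\setminus(P_s\cup N(X))\bigr).\label{eq:loss}
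\end{align}

\begin{claim}\label{clm:rounding}
The output satisfies $|S|\le k-k'+\lfloor\cost_s(X)\rfloor$ and $w(C\setminus\Serv_{7r}(S))\le\loss_s(X)$.
\end{claim}
\begin{proof}
The cells $N(h)$, $h\in H$, are pairwise disjoint and lie in $N(A_s)\setminus N(X)$. By item 1 of Lemma~\ref{lem:states},
\[
\ell(H)\le\frac{1+\delta}{\mu_s}\sum_{h\in H}y_s(N(h))\le\frac{1+\delta}{\mu_s}\;y_s\bigl(N(A_s)\setminus N(X)\bigr).
\]
Hence the integer $\ell(X)+\ell(H)$ is at most $\lfloor\cost_s(X)\rfloor$. The first bound follows, since $|S_0|+|Q_s|\le k-k'$.

Next, every $j\in A_s\cup X$ touches some $o\in X\cup H$ with $\ell_o\ge\ell_j$. For $j\in X\cup H$, take $o=j$. For a discarded hub, use property 3 of Theorem~\ref{thm:reduction}. For any other hub, use the order of the scan. By Claim~\ref{clm:hubs}, $S$ serves all of $N(A_s)\cup N(X)$ within radius $7r$. It also serves $P_s$. Thus every unserved client $v$ lies in $Z_s\setminus(P_s\cup N(X))$. Such a client is not served by $S_0\subseteq S$, so $w_v=w'_v$ by property 1 of Theorem~\ref{thm:reduction}.
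\end{proof}

\section{The Approximation Algorithm}\label{sec:main}

We first show that every solution of the relaxation can be rounded in some state.

\begin{lemma}\label{lem:crossing}
If a selection $X$ satisfies Constraints~\eqref{R:budget} and~\eqref{R:volume}, then there is a state $s$ with
\[
\cost_s(X)\le k'+\tfrac14\qquad\text{and}\qquad\loss_s(X)\le z.
\]
\end{lemma}
\begin{proof}
Let $b_s=w'(Z_s\setminus N(X))$. Choose the first $s$ with $b_s\ge z'$. If there is none, choose $s=L$.

We start with the cost. If $s=L$, then $A_s=\emptyset$ and $\cost_s(X)=\ell(X)\le k'$. Otherwise $b_s\ge z'$. Using item 2 of Lemma~\ref{lem:states} and then Constraint~\eqref{R:volume} for $y_s$, we get
\[
y_s\bigl(N(A_s)\setminus N(X)\bigr)=y_s(C\setminus N(X))-b_s\le\mu_s\bigl(k'-\ell(X)\bigr)+z'-b_s\le\mu_s\bigl(k'-\ell(X)\bigr).
\]
Therefore,
\[
\cost_s(X)\le\ell(X)+(1+\delta)\bigl(k'-\ell(X)\bigr)\le k'+\delta k=k'+\tfrac14 .
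\]

We turn to the loss. Suppose that $s=0$. The vector that equals $w'$ outside $N(\Phi)$ and $0$ on $N(\Phi)$ is a volume function of price $0$. For this function, Constraint~\eqref{R:volume} reads
\[
w'\bigl(C\setminus(N(\Phi)\cup N(X))\bigr)\le z'.
\]
Together with item 4 of Lemma~\ref{lem:states}, this gives $\loss_0(X)=b_0\le z'\le z$.

Now suppose that $s\ge1$, so that $b_{s-1}<z'$. If $A_{s-1}\subseteq A_s$, then $Z_s\subseteq Z_{s-1}$ and $\loss_s(X)\le b_{s-1}<z$. Otherwise $A_{s-1}\setminus A_s=\{j\}$ for a free hub $j$, and
\[
Z_s\setminus P_s\subseteq Z_{s-1}\cup\{v\in N(j):\ell_v>\sigma\}.
\]
Property 4 of Theorem~\ref{thm:reduction} now gives $\loss_s(X)\le b_{s-1}+2\tau<z'+2\tau=z$.
\end{proof}

For a fixed state, a good selection can be found by dynamic programming.

\begin{lemma}\label{lem:dp}
There is a polynomial-time algorithm with the following guarantee for every state $s$. If some selection $X^*$ has $\cost_s(X^*)\le k'+\frac14$, then the algorithm returns a selection $X$ that has $\cost_s(X)\le k'+\frac12$ and whose loss is at most that of every such $X^*$.
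\end{lemma}
\begin{proof}
For each hub $o$ in a group, let
\[
\alpha_o=\ell_o-\frac{1+\delta}{\mu_s}\;y_s\bigl(N(o)\cap N(A_s)\bigr),\qquad
\beta_o=w'\bigl(N(o)\cap(Z_s\setminus P_s)\bigr).
\]
By property 2 of Theorem~\ref{thm:reduction}, the sets $N(o)$, $o\in X$, are pairwise disjoint for every selection $X$. Hence
\[
\cost_s(X)=\cost_s(\emptyset)+\sum_{o\in X}\alpha_o,\qquad
\loss_s(X)=\loss_s(\emptyset)-\sum_{o\in X}\beta_o .
\]
Since $y_s(N(A_s))\le\mu_s\ell(A_s)\le\mu_snk$, we have $-2nk\le\alpha_o\le k$. Round $\alpha_o$ up to the nearest multiple $\hat\alpha_o$ of $1/(4n)$. We maximize $\sum_{o\in X}\beta_o$ over all selections $X$ with
\begin{equation}\label{eq:knapsack}
\cost_s(\emptyset)+\sum_{o\in X}\hat\alpha_o\le k'+\tfrac12 .
\end{equation}
The sum in~\eqref{eq:knapsack} takes $O(n^3k)$ possible values. So we can process the groups in turn and keep, for each value of this sum, a partial selection with the largest total $\beta$. This solves the maximization problem exactly in polynomial time.

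A selection that satisfies~\eqref{eq:knapsack} has cost at most $k'+\frac12$. Conversely, a selection of cost at most $k'+\frac14$ satisfies~\eqref{eq:knapsack}, because rounding adds at most $n\cdot\frac1{4n}=\frac14$ to its cost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
For every reduced instance from Theorem~\ref{thm:reduction}, we compute the states of Lemma~\ref{lem:states}. For every state, we run the algorithm of Lemma~\ref{lem:dp} and round the selection that it returns, if any. Among the resulting sets with at most $k$ facilities, we output one that serves the largest weight within radius $7r$. This takes polynomial time and does not require $z$.

Consider a reduced instance with property 5. By Claim~\ref{clm:volume}, its relaxation has a feasible selection. By Lemmas~\ref{lem:crossing} and~\ref{lem:dp}, in some state $s$ we find a selection $X$ with $\cost_s(X)\le k'+\frac12$ and $\loss_s(X)\le z$. Since $k'$ is an integer, Claim~\ref{clm:rounding} shows that the rounded set $S$ satisfies
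\[
|S|\le k\qquad\text{and}\qquad w(\Serv_{7r}(S))\ge w(C)-z=\OPT_r .
\]

For the approximation algorithm, note that the optimal radius is one of the client--facility distances. We try these distances in increasing order and stop when the output serves weight at least $m$. This happens no later than at the optimal radius.
\end{proof}

\section{Approximation Algorithm for the Lottery Version}\label{sec:lottery}

We use Theorem~\ref{thm:main} as a separation oracle. This argument is standard; see \citet{CV02} and, for center problems, \citet{AAKZ22}. It relies on the following property of the Ellipsoid Method~\citep[Chapter~6]{GLS88}. Suppose that an oracle answers each rational query point with a violated linear inequality, and that the bit length of these inequalities has a fixed polynomial bound. Then, in polynomial time, the method collects a set of returned inequalities that has no common solution.

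\begin{proof}[Proof of Theorem~\ref{thm:lottery}.]
In this proof, $C$ is the original set of clients. The radius $r^*$ is either $0$ or a client--facility distance. For each candidate $r$, consider the following system in the variables $w\in\mathbb R^C$ and $\eta\in\mathbb R$:
\begin{align}
w\ge0,\qquad\sum_{v\in C}\pi_vw_v&\ge\eta+1,\label{L:explicit}\\
w(\Serv_{7r}(S))&\le\eta&&\forall S\subseteq F,\ |S|\le k.\label{L:sets}
\end{align}
Given a query $(w,\eta)$, we first check~\eqref{L:explicit}. If it holds, we scale $w$ to integers and apply Theorem~\ref{thm:main} to obtain a set $S$. If $S$ violates~\eqref{L:sets}, we return that constraint. Otherwise, we abandon the radius $r$. In that case,
\[
\OPT_r\le w(\Serv_{7r}(S))\le\eta<\sum_v\pi_vw_v,
\]
where $\OPT_r$ refers to the weights $w$. A distribution that meets the targets $\pi$ within radius $r$ would serve expected weight at least $\sum_v\pi_vw_v$, so no such distribution exists. In particular, we never abandon $r^*$.

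Take the smallest radius $r\le r^*$ that is not abandoned. We obtain a polynomial-size family $\mathcal S$ of sets whose constraints~\eqref{L:sets}, together with~\eqref{L:explicit}, have no solution. The family is nonempty because~\eqref{L:explicit} alone is feasible. We claim that some distribution on $\mathcal S$ meets the targets within radius $7r$. If not, the separating hyperplane theorem gives $w\ge0$ with
\[
\max_{S\in\mathcal S}w(\Serv_{7r}(S))<\sum_v\pi_vw_v .
\]
Scale $w$ so that the gap is at least $1$, and let $\eta$ be the left-hand side. Then $(w,\eta)$ satisfies all the collected constraints, which is a contradiction. We find the distribution by solving a linear program with one variable for each set in $\mathcal S$.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm:reduction}}\label{apx:reduction}

\begin{proof}
Given a threshold $\sigma$, define the \emph{core} and the \emph{extension} of a hub $o$ by
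\begin{align*}
\core(o)&=\{v\in N(o):\ell_v>\sigma\},\\
\Ext(o)&=\{v\in C\setminus N(o):\ \sigma<\ell_v\le\ell_o,\text{ and }v\in N(j)\text{ for some hub $j$ that touches }o\}.
\end{align*}
These sets do not depend on the weights. We start from $S_0=\emptyset$ and $w'=w$, and we try all possible choices in the following three steps.
\begin{itemize}
\item[(a)] Either set $\sigma=0$ and do nothing else, or choose hubs $o\ne o'$ and a hub $c$ that touches both. In the latter case, set $\sigma=\min\{\ell_o,\ell_{o'},\ell_c\}$ and pick $D\subseteq F_c$ with $|D|=\sigma$. Add to $S_0$ the set $D$, together with $\ell_o-\sigma$ facilities of $F_o\setminus D$ and $\ell_{o'}-\sigma$ facilities of $F_{o'}\setminus D$. Set $w'$ to zero on $N(o)\cup N(o')$.
\item[(b)] Choose at most two hubs. For each chosen hub $u$, add $F_u$ to $S_0$ and set $w'$ to zero on $N(u)\cup\Ext(u)$.
\item[(c)] Choose $\tau\in\{0\}\cup\{w'(\Ext(j)):j\in C\}$.
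\end{itemize}
There are $O(n^6)$ combinations. For each of them, we classify the hubs using the final weights $w'$.
\begin{itemize}
\item A hub $j$ is \emph{admissible} if $w'(\Ext(j))\le\tau$.
\item An admissible hub $a$ is \emph{heavy} if $w'(\core(a))>2\tau$. Its core is then nonempty, so $\ell_a>\sigma$. Fix a total order on the heavy hubs in which requirements are non-decreasing.
\item An admissible hub $o$ is \emph{anchored} if it touches a heavy hub $a$ with $\ell_a\le\ell_o$. Its \emph{anchor} $a(o)$ is the first such heavy hub in the order.
\end{itemize}
Anchored hubs with the same anchor form a group. The set $\Phi$ consists of the admissible hubs that are not anchored.

\medskip
\noindent\textbf{Property 1.}
In step (a), let $v\in N(o)$. Since $o$ touches $c$, Claim~\ref{clm:hubs} puts all $\sigma$ facilities of $D$ within distance $7r$ of $v$. The $\ell_o-\sigma$ facilities taken from $F_o\setminus D$ are within distance $3r$ of $v$. Together, these are $\ell_o\ge\ell_v$ distinct facilities. The same argument applies to $N(o')$. In step (b), Claim~\ref{clm:hubs} shows that $F_u$ serves $N(u)\cup\Ext(u)$ within radius $7r$.

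\medskip
\noindent\textbf{Properties 2 and 3.}
Both follow from the statement below.
\begin{quote}
$(\ast)$ Let $o$ be anchored, with anchor $a$. If an admissible hub $j$ touches $o$ and $\ell_j\ge\ell_a$, then $j$ touches $a$.
\end{quote}
To prove $(\ast)$, note that every $v\in\core(a)$ satisfies $\sigma<\ell_v\le\ell_a\le\min\{\ell_o,\ell_j\}$. Since $a$ touches $o$ and $o$ touches $j$, we have
\[
\core(a)\setminus N(o)\subseteq\Ext(o)\qquad\text{and}\qquad\bigl(\core(a)\cap N(o)\bigr)\setminus N(j)\subseteq\Ext(j).
\]
Both $o$ and $j$ are admissible, and $a$ is heavy. Therefore,
\[
w'(\core(a)\setminus N(j))\le2\tau<w'(\core(a)).
\]
So $\core(a)$ meets $N(j)$, which proves $(\ast)$.

Now let $o$ and $j$ be anchored hubs that touch. By symmetry, assume that $a(o)$ comes no later than $a(j)$ in the order. Then $\ell_{a(o)}\le\ell_{a(j)}\le\ell_j$, and $j$ touches $a(o)$ by $(\ast)$. Since $a(j)$ is the first heavy hub that touches $j$ and has requirement at most $\ell_j$, we get $a(j)=a(o)$. This is property 2.

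Next, let $j\in\Phi$ touch an anchored hub $o$. If $\ell_j\ge\ell_{a(o)}$, then $(\ast)$ would make $j$ anchored. Hence $\ell_j<\ell_{a(o)}\le\ell_o$. This is property 3.

\medskip
\noindent\textbf{Property 4.}
A heavy hub touches itself and is therefore anchored. So a hub $j\in\Phi$ is admissible but not heavy, which means that $w'(\core(j))\le2\tau$.

\medskip
\noindent\textbf{Property 5.}
Let $O$ be the set from Claim~\ref{clm:hubs}, and let $U=C\setminus N(O)$, so that $w(U)\le z$. We use $O$ to specify the choices in steps (a)--(c). Initially, all hubs of $O$ are \emph{unused}.

In step (a), consider all triples $(o,o',c)$ in which $o\neq o'$ belong to $O$ and $c\in C$ touches both. If there is no such triple, choose $\sigma=0$ and do nothing. Otherwise, choose a triple that maximizes $\min\{\ell_o,\ell_{o'},\ell_c\}$, and mark $o$ and $o'$ as used. In either case, the following holds.
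\begin{quote}
$(\ast\ast)$ No hub with requirement above $\sigma$ touches two distinct hubs of $O$ whose requirements are both above $\sigma$.
\end{quote}
It follows that
\begin{equation}\label{eq:ext-uncovered}
\Ext(u)\subseteq U\qquad\text{for every }u\in O.
\end{equation}
Indeed, suppose that $v\in\Ext(u)\cap N(u')$ for some $u'\in O$. Then $u'\ne u$, because $v\notin N(u)$. Also, $v\in N(j)$ for some hub $j$ that touches $u$. This hub touches $u'$ as well, and each of $\ell_j,\ell_u,\ell_{u'}$ is at least $\ell_v>\sigma$. This contradicts $(\ast\ast)$.

In step (b), perform the following operation twice, stopping early if no unused hub is left. Choose an unused hub $u\in O$ for which the current weight of $\Ext(u)$ is largest, mark it as used, and update $S_0$ and $w'$. Let $O^*$ be the set of hubs that are still unused afterwards. In step (c), choose $\tau=\max_{u\in O^*}w'(\Ext(u))$, or $\tau=0$ if $O^*$ is empty.

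We now check the two budgets. If a triple was chosen, step (a) opens at most $\ell_o+\ell_{o'}-\sigma$ facilities; if not, it opens none and $\sigma=0$. Step (b) opens at most $\ell_u$ facilities for each chosen hub $u$. Thus $|S_0|\le\ell(O\setminus O^*)-\sigma$, and
\[
\ell(O^*)\le k-\ell(O\setminus O^*)\le k-|S_0|-\sigma=k'.
\]
If $\tau>0$, then $O^*\neq\emptyset$ and both operations of step (b) took place. Weights never increase, so each chosen extension had weight at least $\tau$ at the moment it was chosen. By~\eqref{eq:ext-uncovered}, each operation lowered the weight of $U$ by at least $\tau$. Hence $w'(U)\le z-2\tau$, which clearly also holds when $\tau=0$. Since $w'$ vanishes on $N(O\setminus O^*)$, we obtain
\[
w'(C\setminus N(O^*))\le w'(U)\le z'.
\]

By the choice of $\tau$, every hub of $O^*$ is admissible. Let $X$ be the set of anchored hubs of $O^*$, and let $Y=O^*\setminus X\subseteq\Phi$. Suppose that two hubs of $X$ had the same anchor $a$. Both would touch $a$ and have requirement at least $\ell_a>\sigma$, contradicting $(\ast\ast)$. So $X$ is a selection, and $X$ and $Y$ satisfy~\eqref{eq:target}.
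\end{proof}

\end{document}
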